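\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
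\newcommand{\cS}{\mathcal S}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Broken lines and the Bernstein degree \\ of tempered representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bernstein degree of a representation of a real semisimple group is built from two kinds of integers: the multiplicities in its associated cycle, and the degrees of nilpotent $K$-orbit closures.
For highest weight modules arising from compact dual pairs, Erickson and Hunziker modeled these by tableaux and plane partitions.
We give continuous models for both factors that are uniform across all connected linear semisimple groups, the exceptional ones included.
The models are sets of piecewise linear paths in a Weyl chamber of $K$.
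They are defined by a single rule in terms of roots, and they are finite unions of polyhedra.
We prove that their positively weighted volumes compute the degree of every nilpotent $K$-orbit closure, and the associated cycle and Bernstein degree of every tempered representation.
The same paths determine the associated variety.
We also treat the modules $A_\fq(\la)$ whose parameter lies beyond an explicit distance from the walls.
\end{abstract}

\subjclass[2020]{Primary 22E46; Secondary 05E10, 14L30, 17B08}
\keywords{Bernstein degree, associated cycle, tempered representations, nilpotent orbits, residual subspaces}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Bernstein degree and associated cycles}

Let $G_\R$ be a connected linear real semisimple Lie group.
Write $\g=\fk\oplus\p$ for the complexified Cartan decomposition, and $K$ for the complexification of a maximal compact subgroup $K_\R$.
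A Harish-Chandra module $X$ of Gelfand--Kirillov dimension $n$ has an associated cycle~\cite{Vogan91}, which is a sum over nilpotent $K$-orbits $\cO\subset\p$ of dimension $n$.
This cycle determines the Bernstein degree~\cite[\S1]{NOT}:
\begin{equation}\label{eq:deg}
\AC(X)=\sum_\cO m_\cO(X)\,[\bO],\qquad \Deg X=\sum_\cO m_\cO(X)\cdot\deg\bO .
\end{equation}
For a compact group, $\Deg X=\dim X$, and there are many combinatorial models for this number.
We are concerned with finding such models, for both factors in~\eqref{eq:deg}, when $G_\R$ is noncompact.

\subsection{The Erickson--Hunziker result and other earlier work}

Nishiyama, Ochiai and Taniguchi~\cite{NOT} considered the highest weight modules attached to a compact dual pair in the stable range.
They showed that the multiplicity is the dimension of a representation of the compact member of the pair.
Erickson and Hunziker~\cite{EH} removed the stable range hypothesis (conjecturally for part of the metaplectic case) by proving
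\begin{equation}\label{eq:EH}
\Deg L_{\la(\sigma)}=\#\big(\cQ_k(\sigma)\times\cP_k\big).
\end{equation}
Here the tableaux in $\cQ_k(\sigma)$ account for the multiplicity, and the plane partitions in $\cP_k$ account for the degree of the orbit.
They asked for versions of these two sets that are uniform across the groups of Hermitian type.

Outside the highest weight setting, the explicit results are mostly confined to special types.
For discrete series of classical groups, Barchini and Zierau~\cite{BZ1,BZ2} compute the multiplicity from a case-by-case description of components of Springer fibers; see also~\cite{Trapa} for the associated varieties.
Positive integral formulas for $\deg\bO$ are known for certain spherical and theta-lifted orbits~\cite{NOT,KO,NOZ,Binegar}.
For general groups, Chang~\cite{Chang} and Harris~\cite{Harris} express multiplicities as integrals over Springer fibers and over real Slodowy slices, and Adams and Vogan~\cite{AV} compute them by linear algebra in equivariant $K$-theory.
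To our knowledge, no positive combinatorial model for either factor has been given for a general real group.

\subsection{Main result of this paper}

We model both factors by \emph{broken lines}.
These are piecewise linear paths $x(t)$ in the dominant chamber of $K$.
A broken line interacts with the fixed walls $\alpha(x)=0$, where $\alpha$ is a root of $\fk$, and with the moving walls $\beta(x)=t$, where $\beta$ is a weight of $\p$.
At a wall its continuation is forced.
Between walls it may turn in certain prescribed ways, and the times of these turns range over convex polyhedra.
The rule, given in Definition~\ref{def:line}, refers only to the weights of $\fk$ and $\p$.

Each set of broken lines has a positively weighted volume.
We single out a set $\cQ(\la)$ of broken lines starting at a weight $\la$, and a set $\cP(\cO)$ of broken lines starting at the origin (Definition~\ref{def:QP}).

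\begin{theorem}\label{thm:intro}
Let $G_\R$ be any connected linear real semisimple Lie group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every nilpotent $K$-orbit $\cO\subset\p$, of dimension $n$, we have $\deg\bO=n!\,\vol\cP(\cO)$.
\item Let $X$ be a discrete series representation with Harish-Chandra parameter $\la$.
All lines in $\cQ(\la)$ have the same final velocity, and twice this velocity is the characteristic of a nilpotent orbit $\cO$.
With $n=\dim\cO$, we have
\[
\AC(X)=\vol\cQ(\la)\cdot[\bO],\qquad \Deg X=n!\,\vol\big(\cQ(\la)\times\cP(\cO)\big).
\]
\item For every irreducible tempered representation and every standard module, $\AC$ and $\Deg$ are finite sums of such expressions \textup{(}see Theorem~\ref{thm:main}\textup{)}.
\end{enumerate}
\end{theorem}

By~\cite{SV}, the theorem also computes wave front cycles.
Applied to complex groups, part~(a) gives the degree of every nilpotent orbit closure in a semisimple Lie algebra.

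The weight of a broken line includes the volume of a coadjoint orbit of a compact group, namely the compact form of the reductive stabilizer of a point of $\cO$.
In the stable range of a dual pair, the compact member of the pair appears in this stabilizer.
So this weight is a general counterpart of the dimension factor in~\cite{NOT}.

\subsection{Method of proof}

To a position $x$ and a time $t$ we attach a homogeneous vector bundle $Y(x,t)$ over a flag variety of $K$.
It maps properly to $\p$, and it carries a line bundle of class $x$.
Both factors in~\eqref{eq:deg} are intersection numbers on such bundles.

We let $x$ move in the Jacobson--Morozov direction of a certain graded subalgebra of $\g$.
This direction is the weight of a relative invariant of the subalgebra.
The derivative of the intersection number is therefore a sum over the components of the divisor of that invariant.
The key point is that each component is birational to another bundle of the same family, so the process can be repeated.
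Iterating it produces the broken lines.

The directions of motion are the centers of residual subspaces, a notion due to Heckman and Opdam~\cite{HO}, and the motion resembles the contour shifts in their work.
We also draw on Kempf's optimal destabilizing directions~\cite{Kempf}, on relative invariants~\cite{SK}, and on Okounkov's method of computing a volume by successive orders of vanishing~\cite{Okounkov}.
The name ``broken line'' is borrowed from~\cite{GHKK}; we use no results about scattering diagrams.

\subsection{Beyond the tempered setting}

Theorem~\ref{thm:Aq} extends the result to the unitary modules $A_\fq(\la)$ when $\la$ is far enough from the walls.
Our formulas are weighted volumes, whereas~\eqref{eq:EH} is a cardinality, and they do not reach every unitary highest weight module.
Thus they do not settle the question of~\cite{EH} in the form in which it was posed.
What they provide is a uniform pair $(\cQ,\cP)$ with no restriction on the type of the group.

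\section{Residual subspaces and graded subalgebras}

\subsection{Notation}

Fix a maximal torus $T\subset K$ with Weyl group $W$, and let $\ft_\R$ be the real span of its cocharacters.
We use the Killing form to identify $\ft_\R$ and $\p$ with their duals.
Let $C\subset\ft_\R$ be a closed Weyl chamber for $K$.
Let $\Phi_\fk$ and $\Phi_\p$ be the sets of nonzero weights of $T$ in $\fk$ and $\p$; these weights have multiplicity one.
We write $\fk^\alpha$ and $\p^\beta$ for the spaces of weight $-\alpha$ and $-\beta$.
With this sign, the coordinate function on $\p^\beta$ has weight $\beta$.

For $x\in\ft_\R$ and $t\ge0$, put
\[
R_0(x)=\{\alpha\in\Phi_\fk:\alpha(x)=0\},\qquad R_1(x,t)=\{\beta\in\Phi_\p:\beta(x)=t\}.
\]
Subscripts denote stabilizers, as in $K_x$, $\fk_x$, $W_x$ and $W_{x,v}=W_x\cap W_v$.
Let $V(x,t)$ be the $(-t)$-eigenspace of $\ad x$ on $\p$.
It is a representation of the connected group $K_x$.

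\subsection{States}

\begin{dfn}\label{def:state}
An affine subspace $A\subseteq\ft_\R$ is \emph{residual} if
\[
\#\{\beta\in\Phi_\p:\beta\equiv1\text{ on }A\}-\#\{\alpha\in\Phi_\fk:\alpha\equiv0\text{ on }A\}=\operatorname{codim}A .
\]
Its \emph{center} is its point nearest to the origin.
A \emph{state} is a triple $s=(x,t,v)$, with $t\geq 0$, such that $v$ is the center of a residual subspace parallel to $x-tv$.
A state with $t>0$ is \emph{ordinary} if $\alpha(v)=0$ for all $\alpha\in R_0(x)$ and $\beta(v)=1$ for all $\beta\in R_1(x,t)$.
\end{dfn}

We think of $x$, $t$ and $v$ as position, time and velocity.
Since $\ft_\R$ is residual, $(x,t,0)$ is always a state.
If $(x,t,v)$ is a state, then so is $(x+uv,t+u,v)$ for $u>-t$, and it is ordinary for all but finitely many $u$.

\begin{lemma}\label{lem:triple}
There are finitely many residual subspaces.
A triple $(x,t,v)$ is a state if and only if there exist $z,z'\in\p$, both commuting with $x-tv$, such that
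\begin{equation}\label{eq:triple}
[v,z]=-z,\qquad [v,z']=z',\qquad [z',z]=2v .
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$, the fixed subalgebra of $\theta\exp(\pi i\ad x/t)$, where $\theta$ is the Cartan involution, is reductive.
It is $\mathbb Z$-graded by $-\ad x/t$, with $\fk_x$ in degree $0$ and $V(x,t)$ in degree $1$.
Hence $K_x$ has finitely many orbits on $V(x,t)$~\cite{Vinberg}.
Note also that~\eqref{eq:triple} implies
\begin{equation}\label{eq:perp}
\langle 2v,\eta\rangle=\langle z',[z,\eta]\rangle=0\quad\text{whenever }[\eta,z]=0 .
\end{equation}

Let $A$ be residual, with center $v$ and complexified direction space $\ft_1$.
Take $y\in A$ generic, and take $z$ in the open orbit of $V(y,1)$.
The map $\ad z:\fk_y\to V(y,1)$ is onto, so by Definition~\ref{def:state} its kernel has dimension $\dim A$.
This kernel contains $\ft_1$, and so it equals $\ft_1$.
It follows that $A$ is the full solution set of the equations $\alpha=0$ and $\beta=1$ that hold on it, which proves finiteness.
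By duality, $\ad z$ maps the $1$-eigenspace of $\ad y$ in $\p$ onto the orthogonal complement of $\ft_1$ in $\fk_y$.
That complement contains $v$, so we obtain $z'$.
Both $z$ and $z'$ commute with $\ft_1$.

Conversely, suppose $z,z'$ are given.
Choose a maximal torus of their centralizer in $K$ whose Lie algebra $\ft_1$ contains $x-tv$.
After conjugating by an element that fixes $x$ and $v$, we may assume $\ft_1\subseteq\ft$.
Put $A=v+(\ft_1\cap\ft_\R)$.
Its center is $v$, by~\eqref{eq:perp}.
For generic $y\in A$, the representation theory of $\mathfrak{sl}_2$ shows that $\ad z:\fk_y\to V(y,1)$ is onto with kernel $\ft_1$.
Comparing dimensions shows that $A$ is residual.
\end{proof}

Fix a state $s=(x,t,v)$, with $z$ as in the lemma.
Then $z\in V(x,t)$.
For each sign, define a parabolic subgroup $P^\pm\subseteq K_x$ and a $P^\pm$-stable subspace $V^\pm\subseteq V(x,t)$ by
\[
\operatorname{Lie}P^\pm=\ft\oplus\bigoplus_{\substack{\alpha\in R_0(x)\\ \pm\alpha(v)\ge0}}\fk^\alpha,
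\qquad
V^\pm=\bigoplus_{\substack{\beta\in R_1(x,t)\\ \pm(\beta(v)-1)\ge0}}\p^\beta .
\]
Let $\pi^\pm:K_x\times_{P^\pm}V^\pm\to V(x,t)$ be the natural proper maps.
We will use the following standard facts from Jacobson--Morozov theory for symmetric pairs and graded Lie algebras~\cite{KR,Vinberg,Lusztig}.

\begin{enumerate}[label=(J\arabic*)]
\item The orbit $\cO_v\coloneqq K\cdot z$ depends only on $v$.
The map $v\mapsto\cO_v$ is a bijection from the centers lying in $C$ to the nilpotent $K$-orbits in $\p$.
One calls $2v$ the \emph{characteristic} of $\cO_v$.
\item For fixed $x$ and $t>0$, the map $v\mapsto K_x\cdot z$ is a bijection from the states $(x,t,v)$, taken modulo $W_x$, to the $K_x$-orbits in $V(x,t)$.
\item For every state, $\pi^+$ is birational onto the closure of $K_x\cdot z$.
\end{enumerate}

\subsection{Local numbers}

For a state $s=(x,t,v)$ with $t>0$, define the following numbers.
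In each formula $\alpha$ ranges over $R_0(x)$ and $\beta$ over $R_1(x,t)$.
\begin{align*}
a(s)&=\#\{\alpha:\alpha(v)>0\}-\#\{\beta:\beta(v)>1\}, &
\delta(s)&=\sum_{w\in W_x/W_{x,v}}w\left(\frac{\prod_{\beta(v)>1}(-\beta)}{\prod_{\alpha(v)>0}(-\alpha)}\right),\\
c(s)&=\#\{\beta:\beta(v)<1\}-\#\{\alpha:\alpha(v)<0\}, &
\nu(s)&=\sum_{\beta(v)<1}(1-\beta(v))+\sum_{\alpha(v)<0}\alpha(v).
\end{align*}
For an ordinary state, $a(s)=c(s)=0$ and $\delta(s)=1$.

\begin{lemma}\label{lem:local}
Let $s$ be a state with $t>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The orbit $K_x\cdot z$ has codimension $c(s)$ in $V(x,t)$.
If $c(s)=1$, then $\nu(s)>0$, and $v$ acts on the normal line at $z$ by the scalar $\nu(s)-1$.
\item The map $\pi^-$ is onto, and its generic fiber has dimension $a(s)$.
If $a(s)=0$, then $\delta(s)$ is the degree of $\pi^-$, a positive integer.
Otherwise $\delta(s)=0$.
\end{enumerate}
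\end{lemma}

\begin{proof}
The map $\ad z$ sends the $(-j)$-eigenspace of $v$ in $\fk_x$ to the $(-j-1)$-eigenspace in $V(x,t)$.
It is injective for $j<0$ and surjective for $j\ge0$.
So its cokernel comes only from the values $j<0$.
The dimensions of these pieces of the cokernel add up to $c(s)$, and when weighted by $-j$ they add up to $\nu(s)$.
This proves~(a).

The same observation gives $[\fk_x,z]+V^-=V(x,t)$.
So $\pi^-$ is dominant, hence onto, and a dimension count gives $a(s)$.
The generic fiber is the zero locus of a transverse section of the bundle $V(x,t)/V^-$ on $K_x/P^-$.
The sum defining $\delta(s)$ is the localization formula for the integral of the Euler class of this bundle, which proves~(b).
\end{proof}

We need one more number, attached to a ray $x(t)=\xi+tv$ of states.
Now let $\alpha$ range over $R_0(v)$ and $\beta$ over $R_1(v,1)$.
Put $b=\#\{\alpha:\alpha(\xi)<0\}-\#\{\beta:\beta(\xi)<0\}$, regard $\xi$ as a linear form, and define
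\begin{equation}\label{eq:omega}
\omega(v,\xi)=\sum_{w\in W_v/W_{v,\xi}}w\left(\frac{\xi^{\,b}}{b!}\cdot\frac{\prod_{\beta(\xi)<0}(-\beta)}{\prod_{\alpha(\xi)<0}(-\alpha)}\right).
\end{equation}
Let $P_\xi\subseteq K_v$ be the parabolic subgroup given by the $\fk^\alpha$ with $\alpha(\xi)\ge0$, and let $V_\xi\subseteq V(v,1)$ be the sum of the $\p^\beta$ with $\beta(\xi)\ge0$.
Choose $z,z'$ as in~\eqref{eq:triple}, commuting with $\xi$.
Let $H$ be the stabilizer of $z$ in $K_v$.
It is the centralizer of the triple, so it is reductive and $\xi\in\operatorname{Lie}H$.

\begin{lemma}\label{lem:omega}
The fiber of $K_v\times_{P_\xi}V_\xi\to V(v,1)$ over $z$ is $H/(H\cap P_\xi)$, and $\omega(v,\xi)$ is the integral of $e^\xi$ over it.
Thus $\omega(v,\xi)$ is the symplectic volume of the orbit of $\xi$ under a compact form of $H$.
In particular, $\omega(v,\xi)>0$.
\end{lemma}

\begin{proof}
The map $\ad z:\fk_v\to V(v,1)$ is onto and commutes with $\ad\xi$.
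So $K_v\cdot z$ is open in $V(v,1)$, and $P_\xi\cdot z$ is open in $V_\xi$.
It follows that $H/(H\cap P_\xi)$ is dense in the fiber.
It is complete because $\xi\in\operatorname{Lie}H$, so it is the whole fiber.
Formula~\eqref{eq:omega} is again localization, now on $K_v/P_\xi$.
\end{proof}

\section{The sets \texorpdfstring{$\cQ$ and $\cP$}{Q and P}}

\subsection{Broken lines}

Call a state $(x_0,t_0,v_0)$ \emph{dominant} if $x_0+\varepsilon v_0\in C$ for all small $\varepsilon\ge0$.

\begin{dfn}\label{def:line}
Let $s=(x_0,t_0,v_0)$ be a dominant state.
A \emph{broken line} from $s$ is a continuous path $x:[t_0,\infty)\to C$ with finitely many linear pieces, starting at $x_0$ with velocity $v_0$, and subject to the following rule.
For $t>t_0$, let $v^-$ and $v^+$ be the velocities just before and just after $t$.
Then $s^\pm=(x(t),t,v^\pm)$ must be states, and one of three cases must hold:
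\begin{enumerate}
\item $s^-$ is ordinary and $v^+=v^-$.
\item (\emph{Release.}) $s^-$ is ordinary and $c(s^+)=1$.
The weight of the release is
\[
r(s^-,v^+)=|v^--v^+|^2/\nu(s^+).
\]
\item (\emph{Collision.}) $s^-$ is not ordinary, $a(s^-)=0$, and $c(s^+)=0$.
The weight of the collision is $\delta(s^-)$.
\end{enumerate}
We write $\cB(s)$ for the set of broken lines from $s$, and $\wt(\gamma)$ for the product of the weights along $\gamma\in\cB(s)$.
\end{dfn}

All weights are positive, by Lemma~\ref{lem:local}.
Because the path stays in $C$, there is exactly one admissible $v^+$ in each $W_x$-orbit.
By~(J2) and Lemma~\ref{lem:local}(a), the outgoing velocity at a collision is therefore unique.
A path that reaches a state with $a(s^-)>0$ cannot be continued.

A broken line is thus determined by its release times $t_1<\dots<t_k$ and the velocities chosen at those times.
For each choice of velocities we use the measure
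\[
d\gamma=\wt(\gamma)\,dt_1\cdots dt_k ,
\]
which is a point mass when $k=0$.
For large $t$ we have $x(t)=\xi(\gamma)+t\,v(\gamma)$, and we put
\[
\omega(\gamma)=\omega(v(\gamma),\xi(\gamma)),\qquad E(\gamma)=\int_{t_0}^\infty|\dot x(t)|^2\,dt .
\]
The \emph{energy} $E(\gamma)$ is finite exactly when $v(\gamma)=0$.
Finally, let
\[
d(x,t)=\#\{\alpha\in\Phi_\fk:\alpha(x)>0\}+\#\{\beta\in\Phi_\p:\beta(x)\ge t\}.
\]

\begin{lemma}\label{lem:finite}
The number of releases and collisions along a path obeying the rule of Definition~\ref{def:line} is bounded in terms of $\g$.
In the coordinates $t_1,\dots,t_k$, the set $\cB(s)$ is a finite disjoint union of relatively open convex polyhedra.
On each of them $\wt(\gamma)$ and $v(\gamma)$ are constant, $\omega(\gamma)$ is a polynomial, and $E(\gamma)$ is affine or identically infinite.
\end{lemma}

\begin{proof}
The value of $d$ along the path is $d(x,t)+a(s^-)$ just before time $t$, and $d(x,t)-c(s^+)$ just after.
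So it is unchanged across a collision and drops by one across a release.
This bounds the number of releases.

Consider a collision, and let $z^\pm\in V=V(x,t)$ be attached to $s^\pm$.
The orbit $K_x\cdot z^+$ is dense in $V$, so $\cO_{v^-}\subseteq\bO_{v^+}$.
The case $\cO_{v^-}\ne\cO_{v^+}$ therefore occurs a bounded number of times between consecutive releases.
Suppose instead that both orbits equal $\cO$.
For $z\in V$ we have $[\fk,z]\cap V=[\fk_x,z]$, so every $K_x$-orbit in $\cO\cap V$ is open, and hence also closed, in $\cO\cap V$.
Thus $z^-$ and $z^+$ are $K_x$-conjugate, and $v^+\in W_xv^-$.
A stretch of the path having only collisions of this second kind is a straight segment folded into $C$ by $W$.
A straight segment crosses each wall at most once, which gives the bound.

Now fix the sequence of events, the velocities, and the signs of all the forms $\alpha(x)$ and $\beta(x)-t$ at and between events.
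There are finitely many such choices.
Each imposes linear equations and strict linear inequalities on the event times.
At a collision, one of the forms vanishes without being constant on the incoming segment.
So each collision time is an affine function of the earlier event times, and the remaining assertions follow.
\end{proof}

\subsection{The two sets}

\begin{dfn}\label{def:QP}
For a set $S$ of broken lines, put $\vol S=\int_S\omega(\gamma)\,d\gamma$.
\begin{enumerate}
\item For a dominant state $s$, let $\cQ(s)$ be the set of $\gamma\in\cB(s)$ for which $d(v(\gamma),1)$ is as large as possible.
We abbreviate $\cQ(\la,0,0)$ to $\cQ(\la)$.
\item For $\cO=\cO_v$ with $v\in C$, let $\cP(\cO)=\{\gamma\in\cB(0,0,v):E(\gamma)\le1\}$.
\end{enumerate}
\end{dfn}

\begin{example}\label{ex:G2}
Let $G_\R$ be split of type $\mathrm G_2$.
Then $\Phi_\fk=\{\pm\alpha,\pm\psi\}$ with $\alpha\perp\psi$, and $\Phi_\p=\{\pm\beta_0,\dots,\pm\beta_3\}$ with $\beta_j=\tfrac12\psi+(\tfrac32-j)\alpha$.
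Rescaling the Killing form only rescales time, so we take $|\alpha|^2=2$ and $|\psi|^2=6$.
The point $\psi/3$ is residual, and $d(\psi/3,1)=5$.

Suppose $\beta_j(\la)>0$ for all $j$, and put $m=\alpha(\la)>0$.
This is the chamber of the quaternionic discrete series.
A broken line rests at $\la$ until $t=\beta_3(\la)$, and then moves with velocity $\beta_3/6$.
After a displacement $u\beta_3$ with $u=m/3$, it would reach the wall $\alpha=0$ with $a=1$.
So it must be released, to velocity $0$, at some $u\in(0,m/3)$, and the measure of this release is $du$.

The line next acquires the velocity $\beta_2/2$.
If it is not released again, it reaches the wall $\alpha=0$ with $a=0$ and $\delta=(\beta_0-\beta_3)/\alpha=3$.
It leaves with velocity $\psi/3$, and $\omega=1$.
A second release would give a final value of $d$ below $5$.
Hence $\vol\cQ(\la)=3\cdot m/3=m$.

A line in $\cP(\cO_{\psi/3})$ has the successive velocities $\psi/3$, $\beta_1/2$, $0$, $\beta_0/6$, $0$.
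Its three releases have weights $1/6$, $1/2$, $1/6$.
Writing its endpoint as $2u_1\psi+u_2\beta_1+u_3\beta_0$, we have $d\gamma=du_1\,du_2\,du_3$ and $E=4u_1+u_2+u_3$.
Therefore
\[
\vol\cP(\cO_{\psi/3})=\int_{u_i>0,\;E\le1}(u_2+3u_3)(4u_1+u_2+u_3)\,du_1\,du_2\,du_3=\frac1{30}.
\]
Theorem~\ref{thm:intro} gives $\deg\bO_{\psi/3}=5!/30=4$ and $\Deg X=4m$.
As a check, $\bO_{\psi/3}$ is the cone over the Segre variety $\mathbb P^1\times\mathbb P^3$, which has degree $4$.
\end{example}

\section{Intersection numbers on homogeneous bundles}

\subsection{The bundles \texorpdfstring{$Y(x,t)$}{Y(x,t)}}

Let $P(x)\subseteq K$ be the parabolic subgroup whose Lie algebra is spanned by $\ft$ and the $\fk^\alpha$ with $\alpha(x)\ge0$.
Put
\[
U(x,t)=\bigoplus_{t'\ge t}V(x,t'),\qquad Y(x,t)=K\times_{P(x)}U(x,t).
\]
There is a proper $K$-map $\mu:Y(x,t)\to\p$.
For $t>0$, its image is the closure of a nilpotent orbit, and $\dim Y(x,t)=d(x,t)$.

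A real character $\eta$ of $P(x)$ defines a divisor class on $K/P(x)$ and on $Y(x,t)$, which we again denote by $\eta$.
With our sign conventions, $x$ is ample on $K/P(x)$.
We let $\C^\times$ act on $\p$ by dilation, with equivariant parameter $\hbar$.

For a state $s=(x,t,v)$, put $Y^\pm(s)=Y(x\pm\varepsilon v,t\pm\varepsilon)$ with $\varepsilon>0$ small; for $Y^-(s)$ we require $t>0$.
There are natural proper maps $\Pi^\pm:Y^\pm(s)\to Y(x,t)$ commuting with $\mu$.
The unipotent radical of $P(x)$ acts trivially on the quotient $V(x,t)$ of $U(x,t)$.
Over the fiber $U(x,t)$, the map $\Pi^\pm$ is the base change of $\pi^\pm$ along $U(x,t)\to V(x,t)$.

By~(J3), the map $\Pi^+$ is birational onto its image $D(s)$.
For $s=(0,0,v)$, this says that $Y(v,1)$ is a resolution of $\bO_v$.
In particular, $\dim\cO_v=d(v,1)$.

\begin{lemma}\label{lem:cycles}
Let $s=(x,t,v)$ be a state with $t>0$, and put $Y=Y(x,t)$.
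\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\Pi^-$ is onto, and $\Pi^-_*[Y^-(s)]=\delta(s)[Y]$.
If $c(s)=0$, then $\Pi^+_*[Y^+(s)]=[Y]$.
\item If $s$ is ordinary, then in the $K\times\C^\times$-equivariant Chow group of $Y$, with real coefficients,
\[
\big(|v|^2\hbar-v\big)\cap[Y]=\sum_{v'}r(s,v')\,[D(x,t,v')].
\]
The sum is over the states $(x,t,v')$ with $c=1$, taken modulo $W_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from Lemma~\ref{lem:local} and~(J3) by base change.

In~(b), the element $z$ lies in the open orbit of $V=V(x,t)$.
The linear form $\langle v,\cdot\rangle$ is a rational multiple of a character of $K_x$, and by~\eqref{eq:perp} it vanishes on the stabilizer of $z$ in $\fk_x$.
So for a suitable integer $j>0$, the form $jv$ defines a character $\chi$ of $K_x$ that is trivial on the stabilizer of $z$.
Define a rational function $f$ on $V$ by $f(gz)=\chi(g)^{-1}$.
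Since $v$ acts on $V$ by $-1$, this function is homogeneous of degree $j|v|^2$.
Its pullback to $U(x,t)$ gives a $K$-invariant rational section of the line bundle of class $-jv$ on $Y$.
The divisor of this section therefore represents $j(|v|^2\hbar-v)$.

The components of $\operatorname{div}f$ are closures of orbits of codimension one.
Take such an orbit, with state $s'=(x,t,v')$ and representative $z_1$.
Put $\eta=v-v'$, which commutes with $z_1$.
By Lemma~\ref{lem:local}(a), $\eta$ acts on the normal line at $z_1$ by $-\nu(s')$.
Hence the irreducible equation $f_1$ of the orbit closure satisfies $f_1(e^{u\eta}y)=e^{-u\nu(s')}f_1(y)$.

Write $f=f_1^{\,k}f_2$, with $f_2$ regular and nonzero at $z_1$.
The function $f_2$ is semi-invariant and $\eta$ fixes $z_1$, so $f_2$ is invariant under $\eta$.
Since $f(e^{u\eta}y)=e^{-uj\langle v,\eta\rangle}f(y)$, we obtain $k\,\nu(s')=j\langle v,\eta\rangle$.
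Finally, $\langle v',\eta\rangle=0$ by~\eqref{eq:perp}.
So $\langle v,\eta\rangle=|\eta|^2$, and $k=j\,r(s,v')$.
\end{proof}

\subsection{Expansion along broken lines}

We now treat $\hbar\ge0$ as a number.
Let $I(x,t)$ be a function defined at all points reachable from a given dominant state.
Assume it is smooth along ordinary segments, with one-sided limits $I^\pm(x,t,v)=\lim_{\varepsilon\to0^+}I(x\pm\varepsilon v,t\pm\varepsilon)$.
Consider the following two conditions.
\begin{enumerate}[label=(I\arabic*)]
\item At every state $s=(x,t,v)$ with $t>0$ we have $I^-(s)=\delta(s)I(x,t)$, and $I^+(s)=I(x,t)$ if $c(s)=0$.
\item Along a segment of ordinary states $s=(x,t,v)$,
\[
\frac{dI}{dt}=\hbar|v|^2I-\sum_{v'}r(s,v')\,I^+(x,t,v').
\]
\end{enumerate}
For a broken line $\gamma$, let $E_t$ be its energy up to time $t$, and put
\[
I(\gamma)=\lim_{t\to\infty}e^{-\hbar E_t}I(x(t),t).
\]

\begin{lemma}\label{lem:expand}
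Assume \textup{(I1)} and \textup{(I2)}, and assume that the limits $I(\gamma)$ exist.
Suppose they are nonnegative, or else integrable on $\cB(s')$ for every state $s'$ that is reached.
Then
\[
I^+(s)=\int_{\cB(s)}I(\gamma)\,d\gamma .
\]
\end{lemma}

\begin{proof}
We use induction on $\dim Y^+(s)$.
Follow the unique path from $s$ that has no releases.
By Lemma~\ref{lem:finite}, either it is a broken line $\gamma_0$, or it stops at a state with $\delta=0$.
Let $w(t)$ be the product of its collision weights before time $t$.

By~(I1), the function $w(t)e^{-\hbar E_t}I(x(t),t)$ has equal one-sided limits at each collision, and it tends to $0$ at a stopping time.
Its derivative is given by~(I2).
Integrating over the lifetime of the path gives
\[
I^+(s)=\wt(\gamma_0)I(\gamma_0)+\int w(t)e^{-\hbar E_t}\sum_{v'}r(s_t,v')\,I^+(x(t),t,v')\,dt ,
\]
where $s_t$ is the state at time $t$.
The first term is omitted if the path stops.

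Each state $(x(t),t,v')$ in the sum has a smaller value of $\dim Y^+$, so the induction hypothesis applies to it.
The result is the asserted integral, with the broken lines sorted by their first release.
\end{proof}

\subsection{Fibers and degrees}

For a dominant state $s=(x_0,t_0,v_0)$, let $\cO(s)$ be the dense orbit in $\mu(Y^+(s))$.
Let $F(s)$ be the fiber of $Y^+(s)$ over a point of $\cO(s)$.

\begin{prop}\label{prop:Q}
We have $\cQ(s)=\{\gamma\in\cB(s):\cO_{v(\gamma)}=\cO(s)\}$, and
\[
\vol\cQ(s)=\int_{F(s)}e^{x_0}>0 .
\]
\end{prop}

\begin{proof}
Put $\cO=\cO(s)$ and fix $z_0\in\cO$.
By Lemma~\ref{lem:cycles}(a), the image of $\mu$ can only shrink along a path obeying the rule.
So $\mu(Y(x,t))\subseteq\bO$ at every reachable point.

Let $F(x,t)$ be the fiber of $Y(x,t)$ over $z_0$, and put $I(x,t)=\int_{F(x,t)}e^x$.
The preimage of $\cO$ is open in $Y(x,t)$, and it is a homogeneous fibration over $\cO$ with fiber $F(x,t)$.
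Thus $F(x,t)$ is smooth and projective, possibly empty.
Moreover, the $K$-equivariant identities of Lemma~\ref{lem:cycles} restrict to the fibers.
By the projection formula, they give~(I1) and~(I2) with $\hbar=0$.

Consider the final ray $x=\xi+tv$ of a broken line $\gamma$.
For large $t$, the bundle $Y(x,t)=Y(v+\xi/t,1)$ maps to the resolution $Y(v,1)$ of $\bO_v$.
This map is a base change of the map in Lemma~\ref{lem:omega}, so it is onto, and $\cO_v\subseteq\bO$.
If $\cO_v\ne\cO$, then $F(x,t)$ is empty and $I(\gamma)=0$.
If $\cO_v=\cO$, then $F(x,t)\cong H/(H\cap P_\xi)$.
The class $v$ is trivial on this fiber, so $I(\gamma)=\omega(\gamma)$.
By Lemma~\ref{lem:expand},
\[
\int_{F(s)}e^{x_0}=\vol\{\gamma:\cO_{v(\gamma)}=\cO\}.
\]

The left side is positive, because $F(s)$ maps birationally onto a fiber of $D(s)$, which is a subvariety of $K/P(x_0)$.
Hence some $\gamma$ has $\cO_{v(\gamma)}=\cO$.
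Since $d(v,1)=\dim\cO_v$, these are exactly the lines that maximize $d(v(\gamma),1)$.
\end{proof}

For $\hbar>0$ and $\zeta\in i\ft_\R$, define
\begin{equation}\label{eq:Z}
Z(x,t)=\sum_{w\in W/W_x}w\left(\frac{e^x}{\prod_{\alpha(x)>0}\alpha\;\prod_{\beta(x)\ge t}(\hbar-\beta)}\right)(\zeta).
\end{equation}
This is the $T\times\C^\times$-equivariant integral of $e^x$ over $Y(x,t)$, and it extends continuously to singular $\zeta$.
Let $\varphi_\xi(\zeta)$ be the integral of $e^{\langle\cdot,\zeta\rangle}$ over $K_\R\cdot\xi$ with respect to Liouville measure.
Then $|\varphi_\xi(\zeta)|\le\varphi_\xi(0)=\omega(0,\xi)$.

\begin{prop}\label{prop:P}
For every dominant state $s$,
\begin{equation}\label{eq:DH}
Z^+(s)=\int_{\{\gamma\in\cB(s)\,:\,v(\gamma)=0\}}e^{-\hbar E(\gamma)}\,\varphi_{\xi(\gamma)}(\zeta)\,d\gamma .
\end{equation}
Consequently $\deg\bO=n!\,\vol\cP(\cO)$ for every nilpotent orbit $\cO$ of dimension $n$.
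\end{prop}

\begin{proof}
Equivariant integration commutes with proper pushforward.
So Lemma~\ref{lem:cycles} gives~(I1) and~(I2) for $Z$.
Along a ray, $Z$ grows at most polynomially, so $Z(\gamma)=0$ if $v(\gamma)\ne0$.
If $v(\gamma)=0$, then $Y(x(t),t)=K/P(\xi(\gamma))$ for large $t$, and $Z(\gamma)=e^{-\hbar E(\gamma)}\varphi_{\xi(\gamma)}(\zeta)$.
Apply Lemma~\ref{lem:expand} first with $\zeta=0$, where the integrand is nonnegative.
That case supplies the integrability needed for general $\zeta$, and~\eqref{eq:DH} follows.

Now take $s=(0,0,v)$ with $\cO_v=\cO$, and take $\zeta=0$.
Since $Y^+(s)$ is a resolution of the cone $\bO$, the number $Z^+(s)$ is the equivariant multiplicity of $\bO$ at its vertex.
Thus
\[
\deg\bO\cdot\hbar^{-n}=\int e^{-\hbar E(\gamma)}\,\omega(\gamma)\,d\gamma\qquad\text{for all }\hbar>0 .
\]
Inverting the Laplace transform, we find that the lines with $E\le1$ have volume $\deg\bO/n!$.
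\end{proof}

\section{Main result}

\subsection{Cohomological induction}

For $\la\in C$, let $\fl$ be the centralizer of $\la$ in $\g$.
Let $\fu$ be the sum of the positive eigenspaces of $\ad\la$, and put $\fq=\fl\oplus\fu$.
For a finite length $(\fl,K_\la)$-module $M$, let
\[
\cR(M)=\sum_i(-1)^i\,\cR_\fq^{\dim(\fu\cap\fk)-i}(M)
\]
be the Euler characteristic of cohomological induction~\cite{Vogan81,KV}.
Let $N$ be the number of positive roots of $\g$.
We use three known results.

\begin{enumerate}[label=(R\arabic*)]
\item A class in the $K$-equivariant Grothendieck group of the nilpotent cone of $\p$ is determined by its $K$-types~\cite{AV},~\cite[\S1]{MPVZ}.
In particular, $\AC(X)$ depends only on the $K$-types of $X$.

\item Suppose a coherent family has, at some regular dominant infinitesimal character, a member that is a module of Gelfand--Kirillov dimension at most $n$.
Then the multiplicity of an $n$-dimensional orbit, as a function of the infinitesimal character, is a homogeneous polynomial of degree $N-n$~\cite{Joseph,Chang}.

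\item Every irreducible tempered module with real infinitesimal character equals $\cR(M)$ for some rational $\la\in C$ whose centralizer $L_\R$ is quasisplit.
Here $M$ is an irreducible summand of a principal series of $L_\R$ with infinitesimal character $\la-\rho(\fu)$; see~\cite[Ch.~6]{Vogan81} and~\cite[Ch.~XI]{KV}.
\end{enumerate}

Note that $V(\la,0)=\fl\cap\p$.
Pulling back $\operatorname{gr}M\otimes\det(\fu\cap\p)$ along $U(\la,0)\to V(\la,0)$ gives a $K$-equivariant coherent sheaf $\mathcal M$ on $Y(\la,0)$.
The generalized Blattner formula~\cite[Thm.~6.3.12]{Vogan81} says that $\cR(M)$ has the same $K$-types as the Euler characteristic of $\mathcal M$.
By~(R1),
\begin{equation}\label{eq:gr}
[\operatorname{gr}\cR(M)]=\mu_*[\mathcal M].
\end{equation}

\begin{lemma}\label{lem:principal}
For $M$ as in \textup{(R3)}, the cycle $\AC(M)$ is a sum of distinct principal nilpotent $K_\la$-orbits in $\fl\cap\p$.
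\end{lemma}

\begin{proof}
The infinitesimal character of $M$ is zero on $[\fl,\fl]$.
The only primitive ideal with this infinitesimal character is the minimal one.
So the orbits in $\AC(M)$ are principal~\cite[Thm.~8.4]{Vogan91}.

The Cartan subgroups of $G_\R$ are abelian.
The full principal series therefore has the $K_\la$-types of the space of sections of a line bundle on a regular semisimple orbit in $\fl\cap\p$.
By~\cite{KR}, the degree filtration degenerates this orbit to the zero fiber of the invariant polynomials, and that fiber is reduced along the principal orbits.
By~(R1), each principal orbit has multiplicity one in the principal series.
Hence it has multiplicity at most one in $M$.
\end{proof}

For $X=\cR(M)$ as in~(R3), let $\cS(X)$ be the set of states $(\la,0,v)$ in which $2v$ is the $K_\la$-dominant characteristic of an orbit in $\AC(M)$.
These states are dominant.
For a discrete series representation, $\la$ is the Harish-Chandra parameter and $\cS(X)=\{(\la,0,0)\}$.

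An arbitrary irreducible tempered module, or an arbitrary standard module, has the same $K$-types as a finite direct sum of modules as in~(R3).
One obtains that sum by setting the continuous parameter equal to zero.
We define $\cS(X)$ to be the disjoint union of the sets attached to the summands.

\begin{theorem}\label{thm:main}
Let $X$ be an irreducible tempered module or a standard module.
Let $n$ be the largest value of $\dim\cO(s)$ for $s\in\cS(X)$, and let $\widehat\cS(X)$ be the set of states that attain it.
Then $X$ has Gelfand--Kirillov dimension $n$, and
\[
\AC(X)=\sum_{s\in\widehat\cS(X)}\vol\cQ(s)\cdot\big[\,\overline{\cO(s)}\,\big],
\qquad
\Deg X=n!\sum_{s\in\widehat\cS(X)}\vol\cQ(s)\cdot\vol\cP(\cO(s)).
\]
Here $\cO(s)=\cO_{v(\gamma)}$ for any $\gamma\in\cQ(s)$.
\end{theorem}

\begin{proof}
By~(R1) we may assume that $X=\cR(M)$ as in~(R3).
By Lemma~\ref{lem:principal}, the components of the support of $\mathcal M$ are the varieties $D(s)$ with $s\in\cS(X)$, and $\mathcal M$ has generic length one on each.
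The dimension of a principal orbit is the number of positive roots of $\fl$, so $\dim D(s)=N$.
By~\eqref{eq:gr}, the module $X$ has Gelfand--Kirillov dimension at most $n$.

Fix an orbit $\cO$ of dimension $n$ and a point $z_0\in\cO$.
For $j\ge0$ sufficiently divisible, $j\la$ is a character of $L_\R$, and we put $X_j=\cR(M\otimes\C_{j\la})$.
By~\eqref{eq:gr} and equivariance, $m_\cO(X_j)$ is the Euler characteristic of the restriction of $\mathcal M$ to $\mu^{-1}(z_0)$, twisted by the line bundle of class $j\la$.
This restriction is supported on the fibers of those $D(s)$ with $\cO(s)=\cO$.
These fibers have dimension $N-n$ and are birational to the $F(s)$.
Asymptotic Riemann--Roch and Proposition~\ref{prop:Q} give
\begin{equation}\label{eq:asym}
m_\cO(X_j)=j^{N-n}\sum_{\cO(s)=\cO}\vol\cQ(s)+O(j^{N-n-1}).
\end{equation}

The module $M$ lies in a coherent family whose regular dominant members are irreducible and have the same associated variety as $M$~\cite[Ch.~7]{Vogan81}.
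Applying $\cR$ gives a coherent family containing all the $X_j$.
By~\eqref{eq:gr}, this family satisfies the hypothesis of~(R2).
The infinitesimal character of $X_j$ is $(j+1)\la$, so
\[
m_\cO(X_j)=(j+1)^{N-n}\,m_\cO(X).
\]
Comparing with~\eqref{eq:asym} gives the asserted value of $m_\cO(X)$.
Since $\vol\cQ(s)>0$, the dimension $n$ is attained.
The formula for $\Deg X$ follows from~\eqref{eq:deg} and Proposition~\ref{prop:P}.
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:P} together prove Theorem~\ref{thm:intro}.

\subsection{The modules \texorpdfstring{$A_\fq(\la)$}{Aq(lambda)}}

Now let $\la\in C$ be such that $\la-\rho(\fu)$ is a character of $L_\R$.
We no longer assume that $L_\R$ is quasisplit.
Let $\rho_\fl$ be the half sum of a set of positive roots of $\fl$.
Let $B$ be $|\rho_\fl|$ times the length of the longest root of $\g$.

Take the invariant probability measure on the orbit of $\rho_\fl$ under the compact form of $L$.
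Project it to $\fk_\la$ and pass to $K_\la$-dominant representatives.
This defines a probability measure $\kappa$ on $\ft_\R$, supported where $|\eta|\le|\rho_\fl|$.
Let $\omega_\la(\eta)$ be the symplectic volume of the orbit of $\eta$ under $K_\R\cap K_\la$.

\begin{theorem}\label{thm:Aq}
Suppose that the least eigenvalue $\la_{\min}$ of $\ad\la$ on $\fu$ exceeds $2B$, and choose $t_0$ with $B<t_0<\la_{\min}-B$.
Let $X=A_\fq(\la-\rho(\fu))$ and $\cO=\cO(\la,t_0,0)$.
Then
\[
\AC(X)=\left(\int\frac{\vol\cQ(\la+\eta,t_0,0)}{\omega_\la(\eta)}\,d\kappa(\eta)\right)[\bO].
\]
\end{theorem}

\begin{proof}
The parameter is in the good range, so $X=\cR(\C_{\la-\rho(\fu)})$.
Let $F$ be the fiber of $Y=Y(\la,t_0)$ over a point of $\cO$.
By~\eqref{eq:gr}, $m_\cO(X)$ is the Euler characteristic of the line bundle of class $\la-\rho(\fu)+2\rho(\fu\cap\p)$ on $F$.

The normal bundle of $F$ in $Y$ is trivial.
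The Chern roots of $TY$ are the weights of $\fu\cap\fk$ and the negatives of the weights of $\fu\cap\p$.
So Riemann--Roch gives
\[
m_\cO(X)=\int_Fe^\la\prod_{\tau}\frac{\tau/2}{\sinh(\tau/2)}=\int_Fe^\la\,\frac{J_\fl}{J_\g}.
\]
Here $\tau$ runs over the weights of $\fu$.
The symbols $J_\fl$ and $J_\g$ denote $\det^{1/2}\big(\sinh(\ad/2)/(\ad/2)\big)$ on $\fl$ and on $\g$.

The series $J_\g$ is $K$-invariant, so its class in the cohomology of $K/P(\la)$ is $1$.
Kirillov's character formula for the trivial representation says that $J_\fl$ is the Fourier transform of the probability measure on the orbit of $\rho_\fl$.
On $\fk_\la$, therefore, $J_\fl$ is the $\kappa$-average of $\omega_\la(\eta)^{-1}$ times the Fourier transform of the Liouville measure on the compact orbit of $\eta$.
As a characteristic class, this last transform is the pushforward of $e^\eta$ along $K/P(\la+\eta)\to K/P(\la)$.

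Our choice of $t_0$ ensures that $\la+\eta\in C$ and $U(\la+\eta,t_0)=U(\la,t_0)$ for $\eta$ in the support of $\kappa$.
So $F(\la+\eta,t_0,0)$ is the restriction of this flag bundle to $F$.
The result now follows from Proposition~\ref{prop:Q}.
\end{proof}

For discrete series we have $B=0$, and this gives a proof of Theorem~\ref{thm:intro}(b) that does not use~(R2) or~(R3).

\section{Open problems and observations}

When $s=(\la,0,0)$ belongs to a discrete series representation, the sum~\eqref{eq:Z} is a graded form of the semiclassical Blattner formula of Duflo, Heckman and Vergne~\cite{DHV}.
Identity~\eqref{eq:DH} removes the signs from that formula.
The endpoint of a broken line records the $K$-type, and its energy records the degree.
This suggests that there is a discrete theory behind our volumes.

\begin{problem}
Discretize the release times in $\cQ(s)$ so that the multiplicity becomes a cardinality, and so that the resulting set describes the isotropy representation of~\cite{Vogan91}.
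\end{problem}

The hypothesis of Theorem~\ref{thm:Aq} was used to separate the weights of $\fu\cap\p$ from the other weights of $\p$ by a single moving wall.
Near the walls this is no longer possible.

\begin{problem}
Extend Theorem~\ref{thm:Aq} to the whole weakly fair range, and compare the result with the tableaux $\cQ_k(\sigma)$ of~\cite{EH}.
\end{problem}

Finally, suppose $G_\R$ is simple of Hermitian type.
Let $\gamma_1,\dots,\gamma_r$ be Harish-Chandra's strongly orthogonal roots, beginning with the highest root.
The orbit $\cO_k$ of rank $k$ elements corresponds to $v_k=(\gamma_1+\dots+\gamma_k)/|\gamma_1|^2$.
The lines in $\cP(\cO_k)$ have no collisions, and their velocities are $v_k,v_{k-1},\dots,v_1,0$.
Theorem~\ref{thm:intro}(a) then reads
\[
\deg\bO_k=(\dim\cO_k)!\int_{\substack{u_1>\dots>u_k>0\\ u_1+\dots+u_k\le1}}\omega\Big(0,\sum_iu_i\gamma_i\Big)\,du_1\cdots du_k .
\]
This recovers the Selberg-type integrals of~\cite{NOT,KO}.
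By~\cite{EH}, the same number counts the plane partitions in $\cP_k$.

\begin{problem}
Find a natural dissection of $\cP(\cO)$ into $\deg\bO$ pieces of equal volume, indexed by $\cP_k$ when $\cO=\cO_k$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AV} J.~Adams and D.~Vogan, \emph{Associated varieties for real reductive groups}, Pure Appl. Math. Q. \textbf{17} (2021); arXiv:2103.11836.

\bibitem{BZ1} L.~Barchini and R.~Zierau, \emph{Certain components of Springer fibers and associated cycles for discrete series representations of $SU(p,q)$}, with an appendix by P.~Trapa, Represent. Theory \textbf{12} (2008), 403--434.

\bibitem{BZ2} L.~Barchini and R.~Zierau, \emph{Components of Springer fibers associated to closed orbits for the symmetric pairs $(Sp(2n),GL(n))$ and $(O(n),O(p)\times O(q))$, I}, J. Algebra \textbf{345} (2011), and its sequels.

\bibitem{Binegar} B.~Binegar, \emph{On a class of multiplicity-free nilpotent $K_\C$-orbits}, arXiv:math/0608167.

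\bibitem{Chang} J.-T.~Chang, \emph{Asymptotics and characteristic cycles for representations of complex groups}, Compositio Math. \textbf{88} (1993), 265--283.

\bibitem{DHV} M.~Duflo, G.~Heckman, and M.~Vergne, \emph{Projection d'orbites, formule de Kirillov et formule de Blattner}, M\'em. Soc. Math. France \textbf{15} (1984), 65--128.

\bibitem{EH} W.~Erickson and M.~Hunziker, \emph{A combinatorial interpretation of the Bernstein degree of unitary highest weight modules}, arXiv preprint (2024).

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem{Harris} B.~Harris, \emph{Tempered representations and nilpotent orbits}, Represent. Theory \textbf{16} (2012); arXiv:1209.4123.

\bibitem{HO} G.~Heckman and E.~Opdam, \emph{Yang's system of particles and Hecke algebras}, Ann. of Math. \textbf{145} (1997), 139--173.

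\bibitem{Joseph} A.~Joseph, \emph{Goldie rank in the enveloping algebra of a semisimple Lie algebra, I, II}, J. Algebra \textbf{65} (1980), 269--306.

\bibitem{KO} S.~Kato and H.~Ochiai, \emph{The degrees of orbits of the multiplicity-free actions}, Ast\'erisque \textbf{273} (2001), 139--158.

\bibitem{Kempf} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{KV} A.~Knapp and D.~Vogan, \emph{Cohomological induction and unitary representations}, Princeton Univ. Press, 1995.

\bibitem{KR} B.~Kostant and S.~Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem{Lusztig} G.~Lusztig, \emph{Study of perverse sheaves arising from graded Lie algebras}, Adv. Math. \textbf{112} (1995), 147--217.

\bibitem{MPVZ} S.~Mehdi, P.~Pand\v zi\'c, D.~Vogan, and R.~Zierau, \emph{Dirac index and associated cycles of Harish-Chandra modules}, Adv. Math. \textbf{361} (2020); arXiv:1712.04169.

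\bibitem{NOT} K.~Nishiyama, H.~Ochiai, and K.~Taniguchi, \emph{Bernstein degree and associated cycles of Harish-Chandra modules: Hermitian symmetric case}, Ast\'erisque \textbf{273} (2001), 13--80.

\bibitem{NOZ} K.~Nishiyama, H.~Ochiai, and C.-B.~Zhu, \emph{Theta lifting of nilpotent orbits for symmetric pairs}, Trans. Amer. Math. Soc. \textbf{358} (2006); arXiv:math/0312453.

\bibitem{Okounkov} A.~Okounkov, \emph{Brunn--Minkowski inequality for multiplicities}, Invent. Math. \textbf{125} (1996), 405--411.

\bibitem{SK} M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem{SV} W.~Schmid and K.~Vilonen, \emph{Characteristic cycles and wave front cycles of representations of reductive Lie groups}, Ann. of Math. \textbf{151} (2000), 1071--1118.

\bibitem{Trapa} P.~Trapa, \emph{Richardson orbits for real classical groups}, J. Algebra \textbf{286} (2005), 361--385.

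\bibitem{Vinberg} E.~Vinberg, \emph{On the classification of the nilpotent elements of graded Lie algebras}, Soviet Math. Dokl. \textbf{16} (1975), 1517--1520.

\bibitem{Vogan81} D.~Vogan, \emph{Representations of real reductive Lie groups}, Progr. Math., vol.~15, Birkh\"auser, 1981.

\bibitem{Vogan91} D.~Vogan, \emph{Associated varieties and unipotent representations}, Harmonic analysis on reductive groups, Birkh\"auser, 1991, pp.~315--388.

\end{thebibliography}

\end{document}
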